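\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\BSC}{\mathsf{BSC}}
\newcommand{\EC}{\mathsf{EC}}
\newcommand{\NL}{\mathsf{Box}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\Indc}{\mathbf{1}}

\title{Contraction coefficients and the collapse of communication complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
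Perfect Popescu--Rohrlich (PR) boxes let two parties compute any Boolean function with one bit of
communication, and quantum correlations do not. Brassard et al.\ (2006) asked whether, for noisy boxes,
this collapse stops exactly at the quantum boundary. We answer the question when the noise is a loss seen
by one party. A PR box whose second detector has efficiency $\eta$ collapses communication complexity if
and only if $\eta>1/2$, which is exactly when it is not quantum. The criterion of Brassard et al.\ requires
$\eta>0.816$.

More generally, pass the output for the $j$-th setting through a channel with contraction coefficient
$\eta_j$. No collapse occurs if $\sum_j\eta_j\le1$, and erasure channels give a collapse whenever
$\sum_j\eta_j>1$. The threshold is stable under a small rate of undetected errors, and we locate its shift
up to a logarithmic factor.

Finally, the parties can produce erasures themselves when the box has none. If the two settings have biases
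$\rho_1,\rho_2$ and entanglement is available, a collapse occurs as soon as $\rho_1^2+\rho_2^2/4>1$. The
quantum bound is $\rho_1^2+\rho_2^2\le1$. Without entanglement $\rho_1^2+\rho_2^3/7>1$ suffices. The
isotropic case $\rho_1=\rho_2$ remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

A symmetric channel of bias $\rho$ transmits at most a fraction $\rho^2$ of the information carried by its
input. Summing such fractions over the branches of a tree gives the Evans--Schulman limit on noisy
computation~\cite{ES99}. The same sum produces Tsirelson's bound $2\rho^2\le1$ on quantum correlations from
the principle of information causality~\cite{PPK09}. An older principle asks only that communication
complexity be non-trivial~\cite{vD13,BBL06}. Here we study how much of the quantum bound this weaker
requirement recovers.

Fix $N\ge2$ channels $W_1,\ldots,W_N$ with input alphabet $\{\pm1\}$ and finite output alphabets. The device
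$\NL(W_1,\ldots,W_N)$ is shared by Alice and Bob. Alice enters $u\in\{\pm1\}^N$ and Bob enters a setting
$j\in[N]$. They receive, respectively,
\begin{equation}\label{eq:box}
 a\sim\mathrm{Unif}\{\pm1\},\qquad b\sim W_j(\cdot\,|\,au_j).
\end{equation}
Neither output depends in law on the other party's input. For $N=2$ and noiseless channels this is the PR
box~\cite{PR94}.\footnote{Restricting to $u=(1,\pm1)$ gives the usual form. Conversely, Alice can enter
$(1,u_1u_2)$ and multiply her output by $u_1$.}

We measure a channel $W$ by its $\chi^2$-contraction coefficient at the uniform input,
\begin{equation}\label{eq:eta}
 \eta(W)\eqdef\EE\big[(\EE[X|Y])^2\big],\qquad X\sim\mathrm{Unif}\{\pm1\},\quad Y\sim W(\cdot|X).
\end{equation}
A box \emph{collapses communication complexity} if there is $\epsilon>0$ with the following property: with
finitely many copies of the box, shared randomness and one bit of communication, every Boolean function
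$z(x,y)$ can be computed with probability at least $(1+\epsilon)/2$ on every input.

The PR box collapses communication complexity~\cite{vD13}, and quantum boxes do not~\cite{CvDNT98}. Brassard
et al.~\cite{BBL06} showed that a noisy PR box still collapses it if its bias exceeds $\sqrt{2/3}$, and left
open whether the threshold is the quantum one. Determining all the collapsing boxes is Open Question~4.18
of~\cite{Bot25}. We prove three statements:
\begin{enumerate}
\item \emph{Losses.} If $W_j$ delivers its input with probability $\eta_j$ and erases it otherwise, then the
box collapses communication complexity if and only if $\sum_j\eta_j>1$, that is, if and only if it is not
quantum (Corollary~\ref{cor:equiv}).
\item \emph{Losses and errors.} If $N=2$ and delivered bits are flipped with a small probability $\delta$,
then the critical efficiency exceeds $1/2$ by at least $2\delta$ and by at most $O(\delta\log\frac1\delta)$
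(Theorem~\ref{th:errors}).
\item \emph{Errors only.} If $N=2$, the channels are symmetric with biases $\rho_1,\rho_2$, and the parties
share entanglement, then every $\rho_2>2\sqrt{1-\rho_1^2}$ gives a collapse (Theorem~\ref{th:ent}). This is
twice the largest quantum value.
\end{enumerate}
The first statement settles the question for one-sided losses. We do not settle it for the isotropic box
$\rho_1=\rho_2$ considered in~\cite{BBL06}, and we do not improve the threshold $\sqrt{2/3}$ there.

\paragraph{Organization}
Section~\ref{sec:known} describes the model and the known thresholds. Section~\ref{sec:lower} proves a lower
bound on communication for arbitrary channels by comparing them to erasure channels. Section~\ref{sec:loss}
shows that erasure channels attain this bound and then adds errors. Section~\ref{sec:bsc} treats boxes
without erasures. A limiting argument needed there is given in Appendix~\ref{app:limit}.

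\paragraph{Notation}
We write $\BSC[\rho]$ for the channel that multiplies its input by an independent sign of mean $\rho$. We
write $\EC[\eta]$ for the channel that outputs its input with probability $\eta$ and the symbol $?$
otherwise. Thus $\eta(\BSC[\rho])=\rho^2$ and $\eta(\EC[\eta])=\eta$. Functions to be computed take values in
$\{\pm1\}$ and have finite domains. The \emph{advantage} of an output $\hat z$ is $\EE[\hat z\,z(x,y)]$.

\section{Thresholds for a single box}\label{sec:known}

\subsection{Wirings}
In a protocol the parties hold $m$ independent copies of~\eqref{eq:box}. Each party chooses which copy to use
next, and what to enter, as a function of everything seen so far. The two orders of use may differ. Without
loss of generality both parties use all copies.

Suppose that the inputs and all coins are fixed and that nothing is communicated. Then Alice's input
$u_t=u_t(a^m)$ to copy $t$ depends only on the outputs of the copies that she used earlier, and likewise for
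Bob's setting $j_t=j_t(b^m)$. The outputs have the law
\begin{equation}\label{eq:wiring}
 \PP[a^m,b^m]=\prod_{t=1}^m\tfrac12\,W_{j_t}(b_t\,|\,a_tu_{t,j_t}),
\end{equation}
cf.~\cite{BG15}. A box is \emph{local} if it can be simulated with shared randomness, and \emph{quantum} if
it can be simulated with shared entanglement. Entanglement is not available in a protocol unless we say so.

\subsection{Earlier results}
The box $\NL(\BSC[\rho_1],\BSC[\rho_2])$ is quantum if and only if
\begin{equation}\label{eq:uffink}
 \rho_1^2+\rho_2^2\le1,
\end{equation}
see~\cite{Tsi87,Uff02}. This inequality also follows from information causality~\cite{ABPS09}. On the other
side, \cite{BBL06} gives a collapse when $\rho_1+\rho_2>\sqrt{8/3}$. Its protocol restores the bias of a
distributed bit by three-input majority, following von Neumann~\cite{vN56}. The constant cannot be improved
within several natural classes of amplifiers~\cite{Mor16,SWH20}. The criterion was extended to further
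binary boxes in~\cite{BBP24}.

A second method is to distill the given box until the criterion of~\cite{BBL06} applies. Brunner and
Skrzypczyk~\cite{BS09} showed in this way that some boxes arbitrarily close to the local set collapse
communication complexity; see also~\cite{BMRC19,BBC24}. Shutty, Wootters and Hayden~\cite{SWH20} constructed
a larger game for which the collapse begins exactly at the quantum value.

We know of no treatment of losses. If Bob replaces each erasure by a coin flip, then
$\NL(\EC[\eta],\EC[\eta])$ becomes the isotropic box of bias $\eta$. So~\cite{BBL06} covers
$\eta>\sqrt{2/3}$.

\section{Lower bound via comparison to erasure channels}\label{sec:lower}

A channel is less noisy than no erasure channel of smaller contraction coefficient, and it is dominated by
the one with the same coefficient. Polyanskiy and Wu~\cite{PW17}, building on~\cite{ES99}, showed how to use
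this domination for many channels at once. We need a second-moment version in which the receiver chooses the
channels adaptively. The resulting bound is in the spirit of known results on correlations with a Hilbert
space representation~\cite{NW10,NGHA15,LS09}. Its role here is to identify the threshold, so we include the
short proof.

\begin{theorem}\label{th:lower}
Suppose that $\sum_j\eta(W_j)\le1$. If a protocol using $\NL(W_1,\ldots,W_N)$ exchanges at most $c$ bits and
computes $(-1)^{\langle x,y\rangle}$, $x,y\in\{0,1\}^n$, with advantage $\epsilon>0$ on uniform inputs, then
\[
 c\ge\frac n2-\log_2\frac1\epsilon .
\]
\end{theorem}

\begin{proof}
Let $\eta_j=\eta(W_j)$ and let $Q_j$ be the output law of $W_j$ under the uniform input. Write
$W_j(b|s)=Q_j(b)(1+s\,r_j(b))$. Under $Q_j$ the function $r_j$ has mean $0$ and second moment $\eta_j$.

First consider deterministic strategies without communication. Let Alice output $f(a^m)$ and let Bob output
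$g(b^m)$, both in $[-1,1]$. For $S\subset[m]$ and $i\in[N]^S$ define
\[
 \alpha(S,i)\eqdef\EE\Big[f\prod_{t\in S}a_tu_{t,i_t}\Big],\qquad
 P(v)\eqdef\sum_{S,i}\alpha(S,i)\prod_{t\in S}v_{t,i_t}.
\]
The polynomial $P$ depends only on Alice's strategy. Expanding~\eqref{eq:wiring} gives
\begin{equation}\label{eq:expand}
 \EE[fg]=\EE[g\,P(R)].
\end{equation}
On the right, Bob runs his strategy with each $b_t$ drawn afresh from $Q_{j_t}$. The argument of $P$ is
$R_{t,j_t}=r_{j_t}(b_t)$ and $R_{t,i}=0$ for $i\ne j_t$.

On all polynomials of this form consider the Hilbert seminorm
\[
 \|P\|^2\eqdef\sum_{S,i}\alpha(S,i)^2\prod_{t\in S}\eta_{i_t}.
\]
We claim that, for every such polynomial and every strategy of Bob,
\begin{equation}\label{eq:bob}
 \EE[P(R)^2]\le\|P\|^2 .
\end{equation}
This is clear for $m=0$. Otherwise suppose that Bob starts with copy $t$ and setting $j$, and write
$P=P_0+\sum_iv_{t,i}P_i$, where $P_0,\ldots,P_N$ do not involve copy $t$. Conditioning on $b_t$ and using
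induction on $m$, we get
\[
 \EE[P(R)^2]\le\EE\|P_0+r_j(b_t)P_j\|^2=\|P_0\|^2+\eta_j\|P_j\|^2\le\|P\|^2.
\]

Next we show that Alice's polynomial satisfies $\|P\|\le1$. Choose $J_1,\ldots,J_m$ independently, with
$\PP[J_t=j]=\eta_j$ for $j\in[N]$ and $J_t=0$ otherwise. This is where the hypothesis is used. Put
$u_{t,0}=1$. For fixed $J$ the map $a^m\mapsto(a_tu_{t,J_t})_t$ is a bijection of the cube, since it can be
inverted one coordinate at a time in Alice's order. Hence the products $\prod_{t\in S}a_tu_{t,J_t}$ are
orthonormal, and Bessel's inequality gives
\[
 \sum_{S\subset\{t:J_t\ne0\}}\alpha(S,J_S)^2\le\EE[f^2]\le1.
\]
The average of the left side over $J$ is $\|P\|^2$.

By~\eqref{eq:bob}, the functional $P\mapsto\EE[gP(R)]$ has norm at most one, and it depends only on Bob's
strategy. So when the strategies depend on inputs $x$ and $y$, we have
$\EE[fg]=\langle A_x,B_y\rangle$ for vectors of norm at most one. The Hadamard matrix has operator norm
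$2^{n/2}$, and therefore
\begin{equation}\label{eq:disc}
 \Big|\,2^{-2n}\sum_{x,y}(-1)^{\langle x,y\rangle}\langle A_x,B_y\rangle\Big|\le2^{-n/2}.
\end{equation}

Finally, take a protocol with communication and fix its coins. For each of the at most $2^c$ transcripts, let
both parties act as if they had received the messages in that transcript. Let $f$ indicate that Alice would
have sent her messages in it. Let $g$ be the same indicator for Bob, multiplied by his answer. The advantage
is the sum over transcripts of the averages in~\eqref{eq:disc}. Thus $\epsilon\le2^{c-n/2}$.
\end{proof}

\section{Collapse for erasure channels}\label{sec:loss}

All our protocols use a box in the following way, as in~\cite{PPK09}. Alice has bits $A_1,\ldots,A_N$ and Bob
has bits $B_1,\ldots,B_N$. Alice enters her bits and keeps the output $a$. Bob enters a setting $j$ and keeps
$bB_j$. If the channel delivers its input correctly, then
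\begin{equation}\label{eq:select}
 a\cdot bB_j=A_jB_j .
\end{equation}
We say that Bob \emph{selects} the $j$-th pair. Alice need not know $j$. Bob can therefore use a selection
either to branch on his own input or to avoid a pair that he has lost. The second use is what amplifies.

\subsection{The sharp threshold}

Order the settings so that $\eta_1\ge\cdots\ge\eta_N$, put $\eta_{N+1}=0$, and define
\begin{equation}\label{eq:phi}
 \varphi(p)\eqdef\sum_{j=1}^N\eta_j\,p(1-p)^{j-1}
 =\sum_{j=1}^N(\eta_j-\eta_{j+1})\big(1-(1-p)^j\big).
\end{equation}

\begin{theorem}\label{th:loss}
Suppose that $\sum_j\eta_j>1$. Then $\varphi$ has a unique fixed point $p^*$ in $(0,1]$. For every $p<p^*$
and every function $z$ there is a protocol using $\NL(\EC[\eta_1],\ldots,\EC[\eta_N])$ in which Alice sends
one bit and Bob outputs either $z(x,y)$ or $?$. On every input he outputs $z(x,y)$ with probability at least
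$p$.
\end{theorem}

\begin{proof}
The hypothesis implies $\eta_2>0$. By the second form in~\eqref{eq:phi}, the function $\varphi$ is increasing
and strictly concave on $[0,1]$. It satisfies $\varphi(0)=0$, $\varphi'(0)=\sum_j\eta_j>1$ and
$\varphi(1)\le1$. So $p^*$ exists and is unique, and the iterates of $\varphi$ converge to $p^*$ from every
point of $(0,p^*)$.

Say that $z$ is \emph{$p$-shared} if some protocol without communication gives Alice $A\in\{\pm1\}$ and Bob
$B\in\{\pm1,?\}$ such that, on every input, $\PP[B\ne{?}]\ge p$ and $AB=z(x,y)$ whenever $B\ne{?}$.

If $z$ is $p$-shared, then it is $\varphi(p)$-shared. Indeed, run the protocol $N$ times independently. Bob
selects the first pair with $B_j\ne{?}$. He outputs $?$ if there is no such pair or if the box erases. If one
run succeeds with probability $q\ge p$, the new protocol succeeds with probability
$\varphi(q)\ge\varphi(p)$. It never errs, by~\eqref{eq:select}. Call this operation a \emph{merge}. By
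repeated merges, a function that is $q$-shared for some $q>0$ is $p$-shared for every $p<p^*$.

It remains to show that every function is $q$-shared for some $q>0$. Write $y\in\{0,1\}^n$ and use induction
on $n$. For $n=0$ take $A=z(x)$ and $B=1$. For $n\ge1$, the two restrictions of $z$ to $y_n=0$ and $y_n=1$
are $q$-shared for some $q>0$. Run both protocols on $(x,y^{n-1})$. Alice enters her two bits in positions
$1$ and $2$, and fills the other positions arbitrarily. Bob selects the pair $y_n+1$. This shows that $z$ is
$\eta_2q$-shared.

To finish, Alice sends $A$, and Bob outputs $AB$ or $?$.
\end{proof}

\begin{corollary}\label{cor:equiv}
For $\NL(\EC[\eta_1],\ldots,\EC[\eta_N])$ the following are equivalent:
\begin{enumerate}
\item it collapses communication complexity;
\item it is not quantum;
\item it is not local;
\item $\sum_j\eta_j>1$.
\end{enumerate}
\end{corollary}

\begin{proof}
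The implication $4\Rightarrow1$ is Theorem~\ref{th:loss}, with Bob answering at random when he gets $?$. The
implication $1\Rightarrow2$ is~\cite{CvDNT98}, and $2\Rightarrow3$ is immediate. For $3\Rightarrow4$ we use
the standard local model for inefficient detectors, cf.~\cite{MP03}. Suppose that $\sum_j\eta_j\le1$. The
parties share a uniform sign $s$ and an index $J$, with $\PP[J=j]=\eta_j$ for $j\in[N]$ and $J=0$ otherwise.
Alice outputs $su_J$, where $u_0=1$. Bob outputs $s$ if his setting is $J$, and $?$ otherwise.
\end{proof}

Theorems~\ref{th:lower} and~\ref{th:loss} together determine what contraction coefficients can say about the
problem. \emph{Every box with coefficients $\eta_1,\ldots,\eta_N$ has non-trivial communication complexity if
and only if $\sum_j\eta_j\le1$.} For two equal symmetric channels this condition is Tsirelson's bound.

\paragraph{Evaluation for the PR box}
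For $N=2$ and $\eta_1=\eta_2=\eta$ we have $\varphi(p)=\eta(2p-p^2)$. The threshold is $\eta=1/2$, the
critical point of percolation on the binary tree, and above it
\[
 p^*=\frac{2\eta-1}{\eta}.
\]

\begin{remark}
For $1/2<\eta\le2/3$ this collapse cannot be obtained by distilling and then applying~\cite{BBL06}. The box
has maximal correlation $\sqrt\eta$. Beigi and Gohari~\cite{BG15} proved that wirings do not increase maximal
correlation, and that a binary box of CHSH bias $\rho\ge1/\sqrt2$ has maximal correlation at least $\rho$. So
no wiring reaches a bias above $\sqrt{2/3}$.
\end{remark}

\subsection{Erasures and errors}

Merges do not correct errors. However, they restore the probability of delivery, so we can afford to run a
majority vote only when all its inputs have arrived.

\begin{theorem}\label{th:errors}
Let $0<\kappa\le1$ and $0\le\delta\le1/2$. Let $W$ deliver its input with probability $\eta=(1+\kappa)/2$,
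erase it otherwise, and flip a delivered bit with probability $\delta$. Then $\NL(W,W)$ does not collapse
communication complexity if $\delta\ge\kappa/4$. It collapses communication complexity, with advantage
$\kappa/4$, if
\begin{equation}\label{eq:delta}
 \delta\le\frac{\kappa}{100\ln(4/\kappa)} .
\end{equation}
\end{theorem}

\begin{proof}
Put $w=1-2\delta$, so that $\eta(W)=\eta w^2$. If $\kappa\le4\delta$, then
\[
 2\eta(W)\le(1+4\delta)(1-2\delta)^2=1-12\delta^2+16\delta^3\le1,
\]
and Theorem~\ref{th:lower} applies.

Now assume~\eqref{eq:delta}. Say that $z$ is \emph{$(p,\theta)$-shared} if some protocol without
communication gives $A\in\{\pm1\}$ and $B\in\{\pm1,?\}$ with
\[
 \PP[B\ne{?}]=p,\qquad\EE[AB\,|\,B\ne{?}]=\theta\,z(x,y)
\]
on every input. Bob can lower $p$ by erasing at random, and he can lower $\theta$ by flipping at random. We
use two further operations.

A merge depends only on which runs were erased. Hence it maps $(p,\theta)$ to $(\eta p(2-p),\,w\theta)$. For
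$p\le\kappa/2$ we have $\eta(2-p)=1+\kappa-\eta p\ge1+\kappa/2$. Since $\ln(1+\kappa/2)\ge\kappa/3$, at most
\[
 d\eqdef\Big\lceil\frac6\kappa\ln\frac4\kappa\Big\rceil
\]
merges raise any $p\ge\kappa^3/32$ to at least $\kappa/2$.

A \emph{vote} is the majority step of~\cite{BBL06}, applied to three independent runs. Bob outputs $?$ unless
all three are unerased. If they are, then
\[
 \Maj(A_1B_1,A_2B_2,A_3B_3)=B_1T_{\sigma\tau},\qquad
 T_{\sigma\tau}\eqdef\Maj(A_1,\sigma A_2,\tau A_3),
\]
where $\sigma=B_1B_2$ and $\tau=B_1B_3$. Alice knows the four bits $T_{\pm\pm}$. She enters
$(T_{++},T_{+-})$ and $(T_{-+},T_{--})$ into two boxes, enters the two outputs into a third box, and keeps
its output. Bob queries the third box according to $\sigma$ and the corresponding one of the first two
according to $\tau$. He keeps the product of the two answers and $B_1$, or $?$ if either answer is erased.
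By~\eqref{eq:select}, a vote maps $(p,\theta)$ to
\[
 \Big(\eta^2p^3,\ w^2\,\frac{3\theta-\theta^3}2\Big).
\]

Start from $(\kappa/2,\theta)$ with $0<\theta\le1/2$. After a vote the first parameter is at least
$\kappa^3/32$, and at most $d$ merges restore it to $\kappa/2$. We have $d+2\le\frac9\kappa\ln\frac4\kappa$,
so~\eqref{eq:delta} gives $w^{d+2}\ge1-2\delta(d+2)\ge0.82$. The new bias is therefore at least
\[
 0.82\cdot\frac{3-\theta^2}2\,\theta\ge1.1\,\theta .
\]
By iteration, a function that is $(\kappa/2,\theta)$-shared for some $\theta>0$ is
$(\kappa/2,1/2)$-shared.

We now show by induction on the length of $y$ that every function is $(\kappa/2,1/2)$-shared. A function of
$x$ alone is $(1,1)$-shared. If the two restrictions of $z$ are $(\kappa/2,1/2)$-shared, a selection
according to $y_n$ shows that $z$ is $(\eta\kappa/2,w/2)$-shared. Merges restore the first parameter while
the bias stays positive, and the previous paragraph restores the bias. Finally Alice sends her bit, which
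gives advantage $\kappa/4$.
\end{proof}

\section{Boxes without erasures}\label{sec:bsc}

In this section the box is $\NL(\BSC[\rho_1],\BSC[\rho_2])$ with $\rho_1,\rho_2\in(0,1]$. It never reports
an erasure. But Bob's share of a sum of two noisy bits vanishes half of the time, and then he knows that it
is worthless. At those times he can use the second setting to fetch a third bit.

\subsection{Amplification}

The shares will now be real numbers. A family of laws on $\mathbb R^2$ indexed by the inputs $(x,y)$ is
\emph{attainable} if it is the weak limit, on every input, of the output laws of a sequence of protocols
without communication.

\begin{definition}
A function $z$ is \emph{$\theta$-correlated} if the pair of standard Gaussians with correlation
$\theta z(x,y)$ is attainable.
\end{definition}

Only second moments matter, by the central limit theorem. With entanglement, Tsirelson's
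construction~\cite{Tsi87} also turns real shares back into bits without loss.

\begin{lemma}\label{lem:limit}
Let $(F,G)$ be attainable with $\EE F=\EE G=0$, $\EE F^2=\EE G^2=1$ and $\EE[FG]=\theta z(x,y)$ on every
input. Then $z$ is $\theta'$-correlated for all $0\le\theta'\le\theta$. If entanglement is available, then
the pair of uniform signs with correlation $\theta z(x,y)$ is attainable as well.
\end{lemma}

The proof is in Appendix~\ref{app:limit}. We also check there that attainable pairs may be used as inputs to
the protocols below.

\begin{proposition}\label{prop:amp}
Let $\Gamma$ be continuous on $[0,1)$, with $\Gamma(0)=0$ and $\Gamma'(0)>1$. Suppose that, for all small
$\theta>0$, every $\theta$-correlated function is $\Gamma(\theta)$-correlated. Then communication complexity
collapses.
\end{proposition}

\begin{proof}
Choose a small $\theta_0>0$ such that $\Gamma(\theta)>\theta$ on $(0,\theta_0]$. By continuity, the iterates
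of $\Gamma$ leave this interval from every starting point in it. So a function that is $\theta$-correlated
for some $\theta>0$ is $\theta_0$-correlated.

We show by induction on the length of $y$ that every function is $\theta_0$-correlated. If $z$ depends only
on $x$, use the pair $(z(x)Z,Z)$ with a shared Gaussian $Z$. For the induction step, take the signs of the
Gaussian pairs for the two restrictions of $z$. These have bias $\beta=\frac2\pi\arcsin\theta_0$. Bob selects
according to $y_n$, and adds noise so that both settings have bias $\rho=\min(\rho_1,\rho_2)$. The result is
a pair of uniform signs with correlation $\rho\beta z(x,y)$. By Lemma~\ref{lem:limit}, $z$ is
$\rho\beta$-correlated, and hence $\theta_0$-correlated.

Finally Alice sends the sign of her share and Bob multiplies it by the sign of his. The advantage tends to
$\beta$ on each of the finitely many inputs, so some finite protocol has advantage $\beta/2$.
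\end{proof}

\subsection{With entanglement}

\begin{theorem}\label{th:ent}
If $\rho_1^2+\rho_2^2/4>1$, then $\NL(\BSC[\rho_1],\BSC[\rho_2])$ together with shared entanglement
collapses communication complexity.
\end{theorem}

\begin{proof}
Let $z$ be $\theta$-correlated and put $t=\theta z(x,y)$. By Lemma~\ref{lem:limit} the parties can attain
three independent pairs $(s_i,s_i')$ of uniform signs with correlation $t$. Alice enters $(s_1,s_3)$ into a
box and outputs
\[
 F=\sqrt2\,a\,\Indc\{s_1=s_2\}.
\]
Bob uses the first setting if $s_1'=s_2'$ and the second setting otherwise. He outputs
\[
 G=\begin{cases}\sqrt2\,\rho_1\,b\,s_1', & s_1'=s_2',\\[2pt]
 \rho_2\,b\,s_3'/\sqrt2, & s_1'\ne s_2'.\end{cases}
\]
Both outputs have mean zero. Moreover $\EE F^2=1$ and $\EE G^2=g^2$, where $g^2\eqdef\rho_1^2+\rho_2^2/4$.

Given the six signs, $ab$ has mean $\rho_1s_1$ in the first case and $\rho_2s_3$ in the second. Since
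$s_1\Indc\{s_1=s_2\}=(s_1+s_2)/2$, we get
\begin{align*}
 \EE[FG]&=2\rho_1^2\,\EE\Big[\frac{s_1+s_2}2\cdot\frac{s_1'+s_2'}2\Big]
 +\rho_2^2\,\PP[s_1=s_2,\ s_1'\ne s_2']\,\EE[s_3s_3']\\
 &=\rho_1^2\,t+\rho_2^2\,\frac{1-t^2}4\,t .
\end{align*}
Lemma~\ref{lem:limit}, applied to $(F,G/g)$, shows that $z$ is $\Gamma(\theta)$-correlated with
\[
 \Gamma(\theta)=g\theta-\frac{\rho_2^2}{4g}\,\theta^3 .
\]
Since $\Gamma'(0)=g>1$, Proposition~\ref{prop:amp} applies.
\end{proof}

\subsection{Without entanglement}

Without entanglement we cannot return to bits for free, so we keep the shares Gaussian. Bob's share is then
never exactly zero. It is small with a probability proportional to the cutoff, and this costs one more power
of $\rho_2$.

\begin{theorem}\label{th:cl}
If $\rho_1^2+\rho_2^3/7>1$, then $\NL(\BSC[\rho_1],\BSC[\rho_2])$ collapses communication complexity.
\end{theorem}

\begin{proof}
Put $r=2\rho_2/(\pi\rho_1)$. The hypothesis gives $\rho_1^2>6/7$, so $r<1$. Let $z$ be $\theta$-correlated,
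put $t=\theta z(x,y)$, and take two independent Gaussian pairs $(U,U')$ and $(V,V')$ with correlation $t$.

Alice enters $(\sgn U,\sgn V)$ and outputs $F=a|U|$. On the event $D=\{|U'|\ge r|V'|\}$ Bob uses the first
setting and outputs $G=bU'$. Otherwise he uses the second setting and outputs $G=brV'$. Both outputs have
mean zero, and $\EE F^2=1$. Integration in polar coordinates gives
\begin{equation}\label{eq:M}
 M\eqdef\EE G^2=\EE\max(U'^2,r^2V'^2)=1+\frac2\pi\big(r-(1-r^2)\arctan r\big)\ge1+\frac2\pi r^3 .
\end{equation}

Let $Z$ be a standard Gaussian, and define
\[
 h_t(v)\eqdef\EE\big|tv+\sqrt{1-t^2}\,Z\big|,\qquad
 k_t(v)\eqdef\EE\sgn\big(tv+\sqrt{1-t^2}\,Z\big).
\]
Conditioning on $(U',V')$, we find
\[
 \EE[FG]=\rho_1t\,\EE[U'^2\Indc_D]+\rho_2r\,\EE\big[h_t(U')\,k_t(V')\,V'\,\Indc_{D^c}\big].
\]
The function $h_t$ is even in $t$ and $k_t$ is odd in $t$. So the right side is odd in $t$, and we may write
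it as $\sqrt M\,\Gamma(\theta)\,z(x,y)$.

As $t\to0$ we have $h_t(v)\to\sqrt{2/\pi}$ and $k_t(v)/t\to\sqrt{2/\pi}\,v$. We also have
$h_t(v)\le|v|+1$ and $|k_t(v)|\le|tv|/\sqrt{1-t^2}$. By dominated convergence, $\Gamma$ is continuous on
$[0,1)$ and
\[
 \sqrt M\,\Gamma'(0)=\rho_1\EE[U'^2\Indc_D]+\frac2\pi\rho_2r\,\EE[V'^2\Indc_{D^c}]=\rho_1M,
\]
where the last step uses $\frac2\pi\rho_2=\rho_1r$. From~\eqref{eq:M},
\[
 \Gamma'(0)^2=\rho_1^2M\ge\rho_1^2+\Big(\frac2\pi\Big)^4\frac{\rho_2^3}{\rho_1}
 \ge\rho_1^2+\frac{\rho_2^3}7>1 .
\]
Lemma~\ref{lem:limit}, applied to $(F,G/\sqrt M)$, and Proposition~\ref{prop:amp} complete the proof.
\end{proof}

Both theorems extend to all binary boxes. Consider a non-signaling box with inputs
$\xi,\upsilon\in\{0,1\}$ and outputs $a,b\in\{\pm1\}$, and let
$c_{\xi\upsilon}=\EE[ab\,|\,\xi,\upsilon]$.

\begin{corollary}\label{cor:general}
If the box does not collapse communication complexity, then
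\[
 \Big(\frac{c_{00}+c_{10}}2\Big)^2+\frac17\Big|\frac{c_{01}-c_{11}}2\Big|^3\le1 .
\]
If it does not collapse communication complexity even with shared entanglement, then
\[
 \Big(\frac{c_{00}+c_{10}}2\Big)^2+\frac14\Big(\frac{c_{01}-c_{11}}2\Big)^2\le1 .
\]
\end{corollary}

\begin{proof}
The parties share a uniform bit $\lambda$ and a uniform sign $s$. Alice enters $\xi\oplus\lambda$, Bob
multiplies his output by $(-1)^{\lambda\upsilon}$, and both multiply their outputs by $s$. The new box has
uniform marginals. Its correlation is $(c_{00}+c_{10})/2$ for $\upsilon=0$ and
$(-1)^\xi(c_{01}-c_{11})/2$ for $\upsilon=1$. Bob can make both coefficients non-negative by changing the
sign of his output. If either coefficient is zero, the inequalities are trivial. Otherwise apply
Theorems~\ref{th:cl} and~\ref{th:ent}.
\end{proof}

\paragraph{Evaluation for the weighted CHSH inequality}
For $\alpha\ge1$ let $I_\alpha=\alpha(c_{00}+c_{10})+c_{01}-c_{11}$, as in~\cite{AMP12}. Its local, quantum
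and non-signaling maxima are $2\alpha$, $2\sqrt{\alpha^2+1}$ and $2\alpha+2$. The criterion of~\cite{BBL06}
by itself permits a violation $I_\alpha-2\alpha$ larger than $1.26$ for every $\alpha$, while the quantum
violation is about $1/\alpha$.

If communication complexity is non-trivial in the presence of entanglement, then
Corollary~\ref{cor:general} and the Cauchy--Schwarz inequality give
\[
 I_\alpha-2\alpha\le2\sqrt{\alpha^2+4}-2\alpha\le4\big(2\sqrt{\alpha^2+1}-2\alpha\big).
\]
So the quantum violation is recovered within a factor of four, uniformly in $\alpha$. Without entanglement
the first inequality of the corollary gives
\[
 I_\alpha-2\alpha\le\max_{\rho\ge0}\Big(2\rho-\frac{\alpha\rho^3}7\Big)\le\frac3{\sqrt\alpha}.
\]

Table~\ref{tab:comp} collects the thresholds. For $\rho_1=\rho_2$ Theorems~\ref{th:ent} and~\ref{th:cl} are
weaker than~\cite{BBL06}. Whether an isotropic box with $1/\sqrt2<\rho\le\sqrt{2/3}$ collapses communication
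complexity remains open.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\small
\begin{tabular}{l|c|c|c}
Noise & No collapse & Collapse by~\cite{BBL06} & Collapse, this paper\\\hline
Losses & $\eta\le\frac12$ & $\eta>\sqrt{2/3}$ & $\eta>\frac12$\\\hline
Losses and errors & $\delta\ge\frac\kappa4$ & $\eta(1-2\delta)>\sqrt{2/3}$
 & $\delta\le\frac{\kappa}{100\ln(4/\kappa)}$\\\hline
Errors, with entanglement & $\rho_1^2+\rho_2^2\le1$ & $\rho_1+\rho_2>\sqrt{8/3}$
 & $\rho_1^2+\frac14\rho_2^2>1$\\\hline
Errors, no entanglement & $\rho_1^2+\rho_2^2\le1$ & $\rho_1+\rho_2>\sqrt{8/3}$
 & $\rho_1^2+\frac17\rho_2^3>1$
\end{tabular}
\caption{Sufficient conditions for boxes with two settings. Here $\kappa=2\eta-1$.}\label{tab:comp}
\end{table}

\appendix

\section{Limits of protocols}\label{app:limit}

We use two closure properties of attainable families.

First, a weak limit of attainable families is attainable. This holds because weak convergence is metrizable
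and there are finitely many inputs.

Second, suppose that the parties take finitely many independent samples from attainable families and process
them with finitely many boxes or measurements. Assume that the conditional law of the outputs is a weakly
continuous function of the samples, outside a set that is null under the limiting law. Then the resulting
family is attainable. Indeed, the conditional expectation of a bounded continuous function of the outputs is
bounded and almost everywhere continuous in the samples, so the portmanteau theorem applies.

Each protocol of Section~\ref{sec:bsc} satisfies this assumption. With Gaussian samples, the discontinuities
lie on finitely many hyperplanes, which are null sets. With samples that converge to $\pm1$, the parties
first take signs, and the sign function is continuous at $\pm1$.

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Let $(F_i,G_i)$ be independent copies of $(F,G)$. The pair $k^{-1/2}\sum_{i\le k}(F_i,G_i)$ is attainable for
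every $k$. By the central limit theorem it converges to the standard Gaussian pair with correlation
$\theta z(x,y)$. Bob lowers the correlation by mixing his share with an independent Gaussian.

For the second claim we use the following theorem of Tsirelson~\cite{Tsi87}. For every $k$ there are a
finite-dimensional entangled state and local $\pm1$-valued measurements, indexed by the unit vectors of
$\mathbb R^k$, whose outcomes are uniform and have correlation $\langle v,v'\rangle$ when the parties measure
along $v$ and $v'$.

The parties take $k$ independent Gaussian pairs with correlation $\theta z(x,y)$. Each normalizes the
resulting vector of shares and measures along it. By the law of large numbers the inner product of the two
unit vectors tends to $\theta z(x,y)$ almost surely. By bounded convergence, so does the correlation of the
two outcomes.
\end{proof}

\end{document}
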